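# CAN ONE ESTIMATE THE ERROR PROBABILITY OF A NEAREST NEIGHBOR CLASSIFIER AT THE PARAMETRIC RATE?

Claude

*Autonomous unpublished manuscript*

A classifier is trained on $n$ observations. Its error probability given these observations is to be estimated from the same data, with no assumption on their distribution. For the $k$-nearest neighbor rule, the classical lower and upper bounds on the minimax mean squared error are of order $1/n$ and $\sqrt k/n$. We show that the exact order is $\sqrt{\min\{k,\log(en/k)\}}/n$ in every fixed dimension. In particular, no estimator is uniformly $\sqrt n$-consistent if $k\to\infty$ and $k/n\to0$. For histogram and moving window rules, where the classical upper bound is $n^{-1/2}$, the exact order is $\sqrt{\log n}/n$. The optimal rates are attained by an explicit combination of leave-one-out and resubstitution.

**1. Introduction and overview.** A classifier is usually reported together with an estimate of how often it will err. If observations have been set aside for this purpose, the estimate is a binomial proportion and its accuracy is easy to assess. Often, however, all observations are used for training. The estimand then depends on the very data from which it has to be estimated.

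Let $Z_i=(X_i,Y_i)$, $1\le i\le n$, be i.i.d. with unknown law $P$ on $\mathbf R^d\times\{0,1\}$. Let $g_n$ be a classifier built from these data, and let

$$L_n=P\{(x,y):g_n(x)\ne y\}$$

be its conditional error probability. We ask for the order of

$$\mathcal R_n=\inf_{\hat L_n}\sup_P E(\hat L_n-L_n)^2, \tag{1}$$

where the infimum is over all estimators.

Rogers and Wagner [15] bounded the mean squared error of the leave-one-out estimator for the $k$-nearest neighbor rule by $O(k/n)$. Devroye and Wagner [5, 6] improved this to $O(\sqrt k/n)$ and obtained $O(n^{-1/2})$ for kernel rules. The latter bound also holds for histogram rules. Chapter 24 of Devroye, Györfi and Lugosi [4] presents this theory, along with a lower bound for arbitrary estimators that corresponds to the order $1/n$. Later work treats leave-$p$-out estimators [3] and general stable algorithms [1, 10]. Limits to the estimation of data-dependent probabilities in high-dimensional or overparameterized problems are studied in [7, 8]. To our knowledge, the polynomial gap in (1) has not been closed for any of the three rules. It has also remained open whether some estimator attains the parametric order $1/n$.

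We close the gap. For the $k$-nearest neighbor rule and every fixed $d$,

$$\mathcal R_n\asymp\frac{\sqrt\Lambda}{n},\qquad \Lambda=\min\{k,\log(en/k)\}, \tag{2}$$

uniformly in $1\le k\le n-2$. Thus leave-one-out is rate-optimal if $k=O(\log n)$, whereas its bound can be improved by a power of $n$ if $k$ is a power of $n$. The parametric order is out of reach whenever $k$ satisfies Stone's conditions for universal consistency [16].

Our starting point is the argument of Leeb and Pötscher [12]. They showed that the conditional distribution of a post-model-selection estimator oscillates over contiguous alternatives, and that no estimator can follow this oscillation. A majority vote is a selection between two labels, so the same principle applies to $L_n$. A single pair of alternatives yields only the order $1/n$, because for given data $L_n$ changes by at most the total variation distance between the two laws. We therefore let about $n/k$ votes take place side by side and draw a local parameter for each at random. Two such schemes can be statistically indistinguishable while their values of $L_n$ differ by order $\Lambda^{1/4}n^{-1/2}$.

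For the upper bound, we split the step function that defines the vote into a smooth part and a rapidly oscillating part. Leave-one-out has small variance for the first, and resubstitution has almost no bias for the second. The main work lies in bounding the variance of the resubstitution term.

Several ingredients have precedents. Our priors come from the duality between moments and polynomials, as in [2, 13]. The factor $\sqrt{\log n}$ and the use of band-limited kernels are familiar from the estimation of normal mixtures [11]. Sums of selected parameters are studied in [17], smoothed error counts go back to [9], and the covering by cones is due to Stone [16].

Section 2 treats the nearest neighbor rule, and Section 3 treats histogram and kernel rules. Section 4 contains two general results on which the theorems rest, and Section 5 concludes. Proofs are in the appendices. Throughout, $c$ and $C$ are positive absolute constants and $C_d$ depends only on $d$; their values may change from line to line. We write $\mu$ for the law of $X_1$, $P_n$ for the empirical law, $\Phi$ for the standard normal c.d.f., and $S+z$ for the sample $S$ with the point $z$ added.

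**2. Results for the nearest neighbor rule.** Let $1\le k\le n-2$. Let $B(x;S)$ be the number of labels 1 among the $k$ points of $S$ nearest to $x$ in Euclidean distance. Distance ties are broken by the usual randomization. That is, every point, including the one to be classified, carries an independent uniform mark, and among equidistant points the one with the closer mark is preferred. Marks are suppressed in the notation.

With $S_n=\{Z_1,\dots,Z_n\}$, the rule is

$$g_n(x)=s_k(B(x;S_n)),\qquad s_k(b)=\mathbf 1(b>k/2).$$

2.1. *A decomposition of the error probability.* Fix $J\ge10$ and put $b_k=\lfloor k/2\rfloor+1$. If $k\le J$, let $\kappa_k$ be the unit mass at $0\in\mathbf Z$. If $k>J$, put $\alpha=\sqrt{J/k}$ and

$$\kappa_k(i)=\frac{\cos(\alpha i)-\cos(2\alpha i)}{\pi\alpha i^2}\,e^{-i^2/(2k)}\quad(i\neq0),\qquad \kappa_k(0)=\frac{3\alpha}{2\pi}.$$

For integer $b$ define

$$\varphi_k(b)=\sum_{i\le b-b_k}\kappa_k(i),\qquad r_k=s_k-\varphi_k.$$

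For $z=(x,y)$ set

$$f_1(z;S)=y+(1-2y)\varphi_k(B(x;S)),\qquad f_2(z;S)=(1-2y)r_k(B(x;S)). \tag{3}$$

Then $L_n=\int(f_1+f_2)(z;S_n)\,dP(z)$.

2.2. *Estimators of the error probability.*

2.2.1. *A rate-optimal estimator.* We apply leave-one-out to $f_1$ and resubstitution to $f_2$:

$$\check L_n=\frac1n\sum_{i=1}^n\big[f_1(Z_i;S_n\setminus Z_i)+f_2(Z_i;S_n)\big]. \tag{4}$$

This requires the same neighbor searches as the leave-one-out estimator, to which it reduces if $k\le J$.

THEOREM 2.1. *There is an absolute constant $C_0\ge 10$ such that, with $J=C_0\log(en/k)$,*

$$\sup_PE(\check L_n-L_n)^2\le\frac{C\sqrt\Lambda+C_d}{n}.$$

2.2.2. *Limits on the accuracy of arbitrary estimators.* The factor $\sqrt\Lambda$ cannot be removed, even in dimension one.

THEOREM 2.2. *For all $d$, $n$ and $k$, every estimator $\hat L_n$, randomized or not, satisfies*

$$\sup_P\Pr\big(|\hat L_n-L_n|\ge c\Lambda^{1/4}n^{-1/2}\big)\ge c.$$

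The two theorems give (2), as well as the following dichotomy.

COROLLARY 2.3. *Fix $d$ and let $k=k_n$. There are estimators for which $\sqrt n(\hat L_n-L_n)$ is bounded in probability, uniformly in $P$, if and only if $\min\{k_n,n/k_n\}$ is bounded.*

**3. Extensions to histogram and kernel rules.** For a histogram rule, let $\mathcal N(x)$ be the cell containing $x$ in a given countable Borel partition of $\mathbf R^d$. For a moving window rule, let $\mathcal N(x)$ be the closed ball of radius $h>0$ about $x$. The partition and $h$ may depend on $n$.

Let $K(x;S)$ be the number of points of $S$ in $\mathcal N(x)$, and let $B(x;S)$ now be the number of these with label 1. The rule, the functions (3) and the estimator (4) are defined as before, with $K(x;S)$ in place of $k$.

For these rules, leave-one-out does have worst-case mean squared error of order $n^{-1/2}$. To see this, take $\mu$ to be a point mass, the labels fair and $n$ even. The vote is tied with probability of order $n^{-1/2}$, and the estimate is then 1, while $L_n=1/2$.

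THEOREM 3.1. *Let $n\ge3$.*

(a) *For every histogram or moving window rule, the estimator* (4) *with $J=C_0\log(en)$ satisfies*

$$\sup_PE(\check L_n-L_n)^2\le\frac{C\sqrt{\log n}+C_d}{n}.$$

*For histogram rules, the term $C_d$ may be omitted.*

(b) *For every moving window rule, and for every histogram rule with at least $\sqrt n$ nonempty cells, every estimator satisfies*

$$\sup_P\Pr\big(|\hat L_n-L_n|\ge c(\log n)^{1/4}n^{-1/2}\big)\ge c.$$

**4. Further theoretical results.**

4.1. *Second moments.* Let $f(z;S)$ be symmetric in $S$, with $|f|\le1$. Let $S^\circ$ be an i.i.d. sample of size $n-2$. For fixed $z_1,z_2$ and finite signed measures $\lambda_1,\lambda_2$, put

$$H(S)=f(z_1;S)f(z_2;S),\qquad \Psi(\lambda_1,\lambda_2)=\iint EH(S^\circ+u+v)\,d\lambda_1(u)\,d\lambda_2(v).$$

Finally, let $\Gamma(z_1,z_2)=\Psi(\delta_{z_1}-P,\delta_{z_2}-P)$. Part (a) below is a version of the stability bounds in [10, 15].

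PROPOSITION 4.1. (a) *Suppose $E(f(Z;S+Z')-f(Z;S))^2\le\beta^2$ for i.i.d. samples $S$ of sizes $n-2$ and $n-1$, where $Z,Z'$ are further independent observations. Then*

$$E\Big(\frac1n\sum_if(Z_i;S_n\setminus Z_i)-\int f(\cdot\,;S_n)\,dP\Big)^2\le\frac8n+4\beta^2.$$

(b) *For every measurable set $R$ of pairs,*

$$E\iint_Rf(z_1;S_n)f(z_2;S_n)\,d(P_n-P)^{\otimes2}\le\frac4n+\iint_R|\Gamma|\,dP^{\otimes2}.$$

4.2. *Oscillation of a sum of selected parameters.* Let $M\ge1$ be an integer. Let $Q_\theta\ll Q_0$, $|\theta|\le\sqrt M$, be laws on a countable space such that

$$\int\frac{dQ_\theta}{dQ_0}\frac{dQ_{\theta'}}{dQ_0}\,dQ_0=e^{\theta\theta'}. \tag{5}$$

Let $\xi$ be a statistic with $|\xi|\le1$. Given a prior, draw $\theta_1,\dots,\theta_m$ independently from it, and then draw $W_i\sim Q_{\theta_i}$ independently. Put $T=\sum_i\theta_i\xi(W_i)$.

PROPOSITION 4.2. *Let $F(\theta)=\sum_{j\ge1}F_j\theta^j$ satisfy $F_j^2\le1/(j-1)!$ and*

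$$|\theta E_\theta\xi-F(\theta)|\le e^{-3M}\qquad(|\theta|\le\sqrt M).$$

*Suppose $\sigma^2=\sum_{j\le M}j!F_j^2>0$ and $m\ge e^{8M}$. Then there are priors $\pi_+,\pi_-$ such that the two laws of $(W_1,\dots,W_m)$ are at total variation distance at most $0.11$, and*

$$E_+T-E_-T\ge\frac{(\sigma-C)\sqrt m}{10},\qquad \operatorname{Var}_\pm T\le m,\qquad \pi_\pm(\theta\ne0)\le\frac{e^{3M}}{\sqrt m}.$$

4.3. *Remarks and extensions.*

REMARK 4.3. By Chebyshev's inequality, Theorem 2.1 gives distribution-free confidence intervals for $L_n$ with length of order $\Lambda^{1/4}n^{-1/2}$. By Theorem 2.2, no fixed-length interval with coverage above $1-c$ can have smaller order.

REMARK 4.4. The proof of Theorem 3.1(b) uses only distributions on well-separated points. It therefore covers every kernel rule whose kernel has bounded support and is positive at the origin. Among kernel rules, we prove the matching upper bound only for the moving window.

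REMARK 4.5. The leading terms of our upper bounds are free of $d$, but our bound on $C_d$ grows at least exponentially in $d$. We do not determine the order of (1) when $d$ grows with $n$.

**5. Conclusion.** The error probability of the three classical local classifiers can be estimated far more accurately than the leave-one-out bounds suggest. The loss against the parametric rate is at most a factor of order $(\log n)^{1/4}$ in root mean squared error. This loss is unavoidable, because many simultaneous votes make $L_n$ oscillate over alternatives that the data cannot separate. For a nearest neighbor rule with $k\to\infty$ and $k/n\to0$, the parametric rate thus cannot be attained uniformly.

## APPENDIX A: PROPERTIES OF THE DECOMPOSITION

Put $\omega(b)=\sum_{|i|\le2}|r_k(b+i)-r_k(b+i-1)|$.

LEMMA A.1. *The functions $\varphi_k$ and $r_k$ are bounded by $C$. Moreover, the following hold for all $J\ge10$, $k\ge1$ and $\eta\in[0,1]$.*

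(a) *If $B\sim\mathrm{Bin}(k,\eta)$, then $E\omega(B)\le C/\sqrt k$.*

(b) *If $B\sim\mathrm{Bin}(k,\eta)$, then*

$$E\max_{|i|\le1,\ k'\in\{k-1,k\}}(\varphi_k(B)-\varphi_{k'}(B+i))^2\le\frac{C\sqrt{\min\{k,J\}}}{k}.$$

(c) *If $0.8k\le N\le k$, $0\le j\le k-N$ and $B-j\sim\mathrm{Bin}(N,\eta)$, then*

$$|Er_k(B)|\le Ce^{-cJ},\qquad |E[r_k(B)-r_k(B-1)]|\le Ce^{-cJ}/\sqrt k.$$

PROOF. By Stirling's formula,

$$\sup_\eta\Pr(\mathrm{Bin}(k,\eta)=b)\le C/\sqrt k\qquad\text{if }|b-k/2|\le\max\{2,k/4\}. \tag{6}$$

If $k\le J$, then $r_k=0$, and (b) follows from (6). So let $k>J$.

Write $\kappa_k(i)=v_\alpha(i)e^{-i^2/(2k)}$. The $v_\alpha(i)$ are the Fourier coefficients of the $2\pi$-periodic trapezoid $\hat v$ that equals 1 on $[-\alpha,\alpha]$ and 0 for $2\alpha\le|t|\le\pi$. We have

$$|v_\alpha(i)|\le C\min\{\alpha,1/(\alpha i^2)\},\qquad |\partial_\alpha v_\alpha(i)|\le C.$$

Hence $\|\kappa_k\|_1\le C$, which gives boundedness, and $\|\kappa_k\|_2^2\le C\alpha$.

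The Fourier series of $\kappa_k$ is $\hat\kappa(t)=E\hat v(t+\zeta)$ with $\zeta\sim N(0,1/k)$. Therefore

$$0\le1-\hat\kappa(t)\le\Pr(|t+\zeta|>\alpha). \tag{7}$$

In particular $|1-\sum_i\kappa_k(i)|\le2e^{-J/2}$. Consequently,

$$|r_k(b)|\le Ce^{-(b-b_k)^2/(2k)}+2e^{-J/2},\qquad |r_k(b)-r_k(b-1)|\le Ce^{-(b-b_k)^2/(2k)}. \tag{8}$$

For (a), use (6) and $\|\kappa_k\|_1\le C$ on $|B-k/2|\le k/4$, and use (8) elsewhere.

The same split gives $E(\varphi_k(B)-\varphi_k(B+i))^2\le C\alpha/\sqrt k$ for $|i|\le2$. This proves (b) for $k'=k$. If $k-1>J$, the bounds on $v_\alpha$ and $\partial_\alpha v_\alpha$ give

$$|\varphi_{k-1}(b)-\varphi_k(b+b_k-b_{k-1})|\le\|\kappa_k-\kappa_{k-1}\|_1\le C/\sqrt k,$$

which settles $k'=k-1$. If $k-1\le J<k$, then $\varphi_{k-1}=s_{k-1}$ and $\alpha\ge1/2$. In this case $|r_k(b)|\le C/(1+|b-b_k|)+2e^{-J/2}$, so $Er_k(B)^2\le C/\sqrt k$. Together with (6), this completes (b).

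For (c), suppose first that $\eta\notin[1/4,3/4]$. Then $|EB-k/2|\ge k/10$, and both claims follow from (8), Hoeffding's inequality and $k>J$.

Otherwise, the characteristic function of $B$ is bounded by $e^{-ckt^2}$ on $[-\pi,\pi]$. Fourier inversion and (7) give, for every integer $i$,

$$|E[r_k(B-i)-r_k(B-i-1)]|\le\int_{-\pi}^{\pi}\Pr(|t+\zeta|>\alpha)e^{-ckt^2}dt\le\frac{Ce^{-cJ}}{\sqrt k}.$$

This proves the second claim. For the first, let $D=\lceil\sqrt{kJ}\rceil$ and choose $i\in\{0,4D\}$ with $|EB-i-b_k|\ge2D$. By (8) and Hoeffding's inequality, $|Er_k(B-i)|\le Ce^{-J/2}$. Adding at most $4D$ increments gives the claim. $\square$

## APPENDIX B: PROOFS FOR SECTION 4

PROOF OF PROPOSITION 4.1. (a) Put

$$\chi_i=f(Z_i;S_n\setminus Z_i)-\int f(\cdot\,;S_n\setminus Z_i)\,dP.$$

For $i=1,2$, define $\chi_i^\circ$ in the same way with both $Z_1$ and $Z_2$ removed from the training sample. Integrating out $Z_2$ or $Z_1$ shows that $E\chi_1^\circ\chi_2=E\chi_1\chi_2^\circ=E\chi_1^\circ\chi_2^\circ=0$. Hence

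$$E\chi_1\chi_2=E(\chi_1-\chi_1^\circ)(\chi_2-\chi_2^\circ)\le\beta^2.$$

The average of the $\chi_i$ thus has second moment at most $4/n+\beta^2$. Replacing $S_n\setminus Z_i$ by $S_n$ in the integrals costs at most $\beta$ in $L^2$.

(b) Expand $P_n-P=n^{-1}\sum_i(\delta_{Z_i}-P)$. The $n$ diagonal terms contribute at most $4/n$. Each off-diagonal term has expectation $n^{-2}\iint_R\Gamma\,dP^{\otimes2}$, as one sees by renaming the variables in its four summands. $\square$

PROOF OF PROPOSITION 4.2. We use V. Markov's coefficient inequality [14]: if a polynomial of degree at most $N$ is bounded by 1 on $[-1,1]$, then its $j$th coefficient is at most $N^j/j!$ in absolute value.

Let $p(\theta)=\sum_jp_j\theta^j$ have degree at most $8M$ and be bounded by 1 on $[-\sqrt M,\sqrt M]$. Then

$$\Big|\sigma^{-1}\sum_{j=1}^Mj!F_jp_j\Big|^2\le\sum_{j=1}^Mj!p_j^2\le\sum_{j=1}^M\frac{(64M)^j}{j!}\le(64e)^M.$$

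The Hahn–Banach and Riesz theorems yield a signed measure $\nu$ on this interval with $\|\nu\|\le(64e)^{M/2}\le e^{3M}$ whose moments are

$$\nu_j=j!F_j/\sigma\quad(1\le j\le M),\qquad \nu_j=0\quad(j=0\text{ or }M<j\le8M).$$

For $j>8M$,

$$\frac{|\nu_j|}{\sqrt{j!}}\le(64e)^{M/2}\Big(\frac{eM}j\Big)^{j/2}\le(64e)^{j/16}\Big(\frac e8\Big)^{j/2}\le0.81^j.$$

It follows that

$$\iint e^{\theta\theta'}d\nu\,d\nu=\sum_j\frac{\nu_j^2}{j!}\le2,\qquad \int\theta E_\theta\xi\,d\nu\ge\int F\,d\nu-1\ge\sigma-C.$$

Let $\nu=\nu^+-\nu^-$ be the Jordan decomposition. Put $\epsilon=1/(10\sqrt m)$, $w=\epsilon\|\nu\|/2$ and

$$\pi_\pm=(1-w)\delta_0+\epsilon\nu^\pm.$$

Since $w\le e^{-M}/20$, these are probability measures, and $\operatorname{Var}_\pm T\le mwM\le m$. The claims on $E_+T-E_-T$ and $\pi_\pm(\theta\ne0)$ are immediate.

Both mixture laws of $W_1$ dominate $Q_0/2$. By (5), their $\chi^2$-divergence is at most $4\epsilon^2$. The total variation distance between the $m$-fold products is therefore at most $\frac12(e^{0.04}-1)^{1/2}<0.11$. $\square$

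## APPENDIX C: PROOFS OF THE UPPER BOUNDS

PROOF OF THEOREM 2.1. We may assume that $\mu$ gives no mass to spheres or points. Indeed, append $\epsilon$ times the uniform mark to $X$ as a further coordinate, apply the result in $\mathbf R^{d+1}$, and let $\epsilon\to0$. The neighbor orderings almost surely stabilize at those given by the tie-breaking rule, so bounded convergence applies.

Under this assumption, $B(x;S)$ is a mixture of $\mathrm{Bin}(k,\eta)$ variables for every i.i.d. sample $S$ of size at least $k$. For size $k$ this is clear. For larger sizes, condition on the distance to the $(k+1)$st neighbor.

An added point $Z'$ changes $B(x;S)$ by at most 1, and only if it is among the $k$ nearest. Given the unordered sample $S+Z'$, this has probability $k/(|S|+1)$. By Lemma A.1(b) and Proposition 4.1(a), the $f_1$-part of (4) has mean squared error at most $C\sqrt{\min\{k,J\}}/n$. This finishes the proof if $k\le J$.

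Now let $k>J$. For $C_0$ large enough,

$$e^{-cJ}\le k/n,\qquad e^{-ck}\le C/n. \tag{9}$$

By Proposition 4.1(b), applied to a multiple of $f=f_2$, it suffices to prove

$$\int|\Gamma(z_1,z_2)|\,dP(z_1)\le C_d/n\qquad\text{for every }z_2. \tag{10}$$

Write $z_i=(x_i,y_i)$. Let $t_x(x')=n\mu\{x'':\|x''-x\|\le\|x'-x\|\}$, and define the balls

$$I(x)=\{t_x\le0.99k\},\qquad O=\{t_{x_2}\le1.01k\}.$$

Call $x_1$ *near* if $\mu(I(x_1)\cap O)>0.1k/n$, and *far* otherwise. Put $\varepsilon(x_1)=1$ in the first case and $\varepsilon(x_1)=k/n$ in the second.

In Steps 1 and 2, $S$ is an i.i.d. sample of size $n-2$ or $n-1$. We write $N_A$ for the number of its points in a set $A$, and we identify subsets of $\mathbf R^d$ with their products with $\{0,1\}$. Put

$$\Omega(S)=k^{-1/2}+\omega(B(x_1;S))+\omega(B(x_2;S)).$$

*Step 1: close votes remain rare under tilting.* For every set $A$,

$$E\big[\Omega(S)e^{s(N_A-EN_A)}\big]\le C/\sqrt k\qquad\text{if }s^2\max\{1,EN_A\}\le1. \tag{11}$$

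Indeed, the exponential weight has mean at most $e$. After normalization, it turns $S$ into an i.i.d. sample from a law equivalent to $P$, and Lemma A.1(a) applies under that law.

*Step 2: changing the added points.* Let $P(A)\le0.01k/n$ and $D\subset O$, and let $\chi$ be a function of $(N_A,N_D)$. Let $S^1,S^2$ be two completions of $S$ to size $n$ by fixed points. We claim that

$$|E\chi[H(S^1)-H(S^2)]|\le C\varepsilon(x_1)E[|\chi|\Omega(S)]+Ce^{-ck}(E\chi^2)^{1/2}. \tag{12}$$

For near $x_1$ this is clear, because a completion changes each vote by at most 2.

For far $x_1$, the set $G=I(x_1)\setminus(O\cup A)$ has probability at least $0.88k/n$. By Chernoff's bound, the event

$$N_{I(x_1)}\le k-2,\qquad N_O\ge k,\qquad N_G\ge0.8k$$

fails with probability at most $Ce^{-ck}$. This accounts for the last term in (12).

Condition on $N_G$ and on the points outside $G$. This determines $\chi$ and whether the displayed event occurs. On that event, it also determines the votes at $x_2$. Moreover, $B(x_1;S^i)=U+j_i$, where $U$ is binomial with $N_G$ trials and the $j_i\in[0,k-N_G]$ are determined and differ by at most 4.

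Split $H(S^1)-H(S^2)$ into a change of the first factor and a change of the second. By Lemma A.1(c), its conditional mean is at most $Ce^{-cJ}[k^{-1/2}+\omega(B(x_2;S))]$ in absolute value. Now (9) gives (12).

*Step 3: points that can replace $z_1$.* Put

$$j(x)=\Big\lfloor\log_2\Big(1+\frac{\min\{|t_{x_2}(x)-k|,\ k/100\}}{\sqrt k}\Big)\Big\rfloor.$$

Fix $a\in\mathbf R^d$, and partition $\mathbf R^d$ into $C_d$ cones with apex $a$ and angular diameter at most $\pi/3$. Divide the set $\{(x,y):a\in I(x)\}$ into classes according to the cone containing $x$, the label $y$, the value $j(x)$, and whether $t_{x_2}(x)\le k$. For $z_1$ in a class $\mathcal C$, let

$$\mathcal C(z_1)=\{(x,y)\in\mathcal C:\|x-a\|\le\|x_1-a\|\}.$$

The angle condition gives $\|x-x_1\|\le\|a-x_1\|$ on this set. Hence $\mathcal C(z_1)\subset I(x_1)$. As $\mathcal C$ is an increasing union of such sets, $P(\mathcal C)\le k/n$.

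A class with index $j$ also satisfies

$$P(\mathcal C)\le C2^j\sqrt k/n,\qquad 2^j\le C\sqrt k. \tag{13}$$

For the largest possible $j$, the first bound follows from $P(\mathcal C)\le k/n$. For the other $j$, it holds because $t_{x_2}(X_1)$ is uniform on $[0,n]$.

We claim that, whenever $a\in I(x_1)$,

$$|\Gamma(z_1,z_2)|\le\frac{C\varepsilon(x_1)}{\sqrt k}\,h_a(z_1)+Ce^{-ck},\qquad h_a(z_1)=\frac1{\sqrt{nP(\mathcal C(z_1))}}+e^{-2^{j(x_1)}/2}. \tag{14}$$

Choose $A\subset\mathcal C(z_1)$ with $P(A)=P(\mathcal C(z_1))/100$, and put $m=(n-1)P(A)$. If $m<1$, then (14) follows from (12) with $\chi=1$ and (11) with $s=0$. Otherwise let $P_A=P(\cdot\mid A)$ and write

$$\Gamma=\Psi(P_A-P,\delta_{z_2}-P)+\Psi(\delta_{z_1}-P_A,\delta_{z_2}-P).$$

By symmetry, the first term equals

$$E\big[(N_A/m-1)(H(S+z_2)-H(S+Z'))\big],$$

where $S$ has size $n-1$ and $Z'\sim P$ is independent of $S$. By (12), and by (11) with $s=\pm m^{-1/2}$, it is at most $C\varepsilon(x_1)/\sqrt{km}+Ce^{-ck}$ in absolute value.

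For the second term, take $S=S^\circ$ and $u=(2^{j(x_1)}-1)\sqrt k\le k/100$. Define a ball $D\subset O$ and an event $\mathcal F$ as follows.

- If $t_{x_2}(x_1)\le k$, let $D=\{t_{x_2}\le k-u\}$ and $\mathcal F=\{N_D\ge k-1\}$. Then $z_1$ and $A$ lie inside $D$.
- Otherwise, let $D=\{t_{x_2}<k+u\}$ and $\mathcal F=\{N_D<k\}$. Then $z_1$ and $A$ lie outside $D$.

Suppose that $\mathcal F$ does not occur and that $N_{I(x_1)}\le k-2$. Then replacing $z_1$ in $S+z_1+v$ by any point of $A$ changes neither vote. Indeed, the two points have the same label, both are among the $k$ neighbors of $x_1$, and either both or neither are among those of $x_2$. Since $N_{I(x_1)}>k-2$ has probability at most $Ce^{-ck}$, inequality (12) with $\chi=\mathbf 1_{\mathcal F}$ bounds the second term by

$$C\varepsilon(x_1)E[\mathbf 1_{\mathcal F}\Omega(S)]+Ce^{-ck}.$$

On $\mathcal F$ we have $|N_D-EN_D|\ge u-2$. Thus (11) with $s=\pm(2k)^{-1/2}$ gives $E[\mathbf 1_{\mathcal F}\Omega(S)]\le Ck^{-1/2}e^{-2^{j(x_1)}/2}$. This proves (14).

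*Step 4: integration.* If $z_1$ is drawn from $P(\cdot\mid\mathcal C)$, then $P(\mathcal C(z_1))$ is uniform on $[0,P(\mathcal C)]$. Summing over the classes and using (13), we obtain

$$\int\mathbf 1(a\in I(x_1))h_a(z_1)\,dP(z_1)\le\frac{C_d}n\sum_{j\ge0:\ 2^j\le C\sqrt k}\Big[(2^j\sqrt k)^{1/2}+2^j\sqrt k\,e^{-2^j/2}\Big]\le\frac{C_d\sqrt k}n. \tag{15}$$

The measure $\lambda=\mu+(n/k)\mu(\cdot\cap O)$ has mass at most 3. It satisfies $\lambda(I(x_1))\ge\varepsilon(x_1)/10$ for both near and far $x_1$. Averaging (14) over $a\in I(x_1)$ with respect to $\lambda$ gives

$$|\Gamma(z_1,z_2)|\le\frac C{\sqrt k}\int\mathbf 1(a\in I(x_1))h_a(z_1)\,d\lambda(a)+Ce^{-ck}.$$

Now (10) follows from (9), (15) and Fubini's theorem. $\square$

PROOF OF THEOREM 3.1(a). Given $K(x;S+Z')=K$, the vote $B(x;S+Z')$ is binomial with $K$ trials. Given the unordered sample, $Z'$ lies in $\mathcal N(x)$ with probability $K/(|S|+1)$. Lemma A.1(b) and Proposition 4.1(a) therefore bound the mean squared error of the $f_1$-part by $C\sqrt J/n$.

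For the $f_2$-part, partition $\mathbf R^d$ into the histogram cells or into cubes of diameter $h$, as appropriate. Each cell $A$ is then contained in $\mathcal N(x)$ for all $x\in A$. Call $A$ and $A'$ adjacent if $\mathcal N(x)\cap\mathcal N(x')\ne\emptyset$ for some $x\in A$ and $x'\in A'$. A cube is adjacent to at most $C_d$ cubes, and a histogram cell only to itself.

Put $\Delta_A=\int_Af_2(\cdot\,;S_n)\,d(P_n-P)$. On $A$, the function $f_2(\cdot\,;S_n)$ is determined by the points outside $A$ and the two label counts in $A$. Given these, the points in $A$ with a given label are i.i.d. Hence the conditional variance of $\Delta_A$ is at most $CP_n(A)/n$, and its conditional mean is at most $C\sum_y|(P_n-P)(A\times\{y\})|$ in absolute value. It follows that $E\Delta_A^2\le C\mu(A)/n$. Adjacent pairs thus contribute at most $C_d/n$ to $E(\sum_A\Delta_A)^2$, and at most $C/n$ for histograms.

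For the remaining pairs, use Proposition 4.1(b). In $EH(S^\circ+u+v)$, condition on the points of $S^\circ$ outside $\mathcal N(x_1)$. This determines the factor belonging to $z_2$, as well as $K=K(x_1;S^\circ+u+v)$. If $K\le J$, the other factor is zero. If $K>J$, at least $K-2\ge0.8K$ of the votes are conditionally i.i.d., and Lemma A.1(c) applies. Hence $|\Gamma|\le Ce^{-cJ}\le C/n$. $\square$

## APPENDIX D: PROOFS OF THE LOWER BOUNDS

We begin with two preparations.

*The bound of order $n^{-1/2}$.* Let the labels be independent of $X$, with success probability $\eta$ or $\eta+\delta$, where $\eta=0.01$ and $\delta=0.01/\sqrt n$. The two sample laws are at total variation distance at most $0.06$. For given data, the two values of $L_n$ differ by $\delta|1-2\mu\{g_n=1\}|$.

Under the first law, two applications of Markov's inequality give $\mu\{g_n=1\}\le1/4$ with probability at least $0.92$. Hence every estimator errs by at least $\delta/4$, with probability at least $0.4$, under one of the two laws. We may therefore assume below that $\Lambda$, respectively $n$, exceeds any prescribed absolute constant.

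*Poisson sampling.* Suppose $P=(\tau/n)P'+(1-\tau/n)P''$, where $\tau\le n/2$ and $P',P''$ have disjoint supports. We call $P''$ the reservoir. In the Poisson scheme, one draws $N\sim\mathrm{Poi}(\tau)$ points from $P'$ and $n-N$ points from $P''$, and orders them at random. If $N>n$, a fixed arbitrary sample is returned.

The event $\mathcal E=\{|N-\tau|\le10\sqrt n\}$ has probability at least $0.99$. For large $n$, we have $n-N\ge n/4$ on $\mathcal E$. Also on $\mathcal E$, the density of the true sample law with respect to the Poisson scheme is

$$\frac{\Pr(\mathrm{Poi}(n-\tau)=n-N)}{\Pr(\mathrm{Poi}(n)=n)}\ge c \tag{16}$$

by Stirling's formula.

PROOF OF THEOREM 2.2. Put $M=\lfloor\Lambda/10\rfloor$, $\ell=\lfloor k/2\rfloor$ and $m=\lfloor n/(10k)\rfloor$. For large $\Lambda$ we have $M\le\ell$ and $m\ge e^{8M}$.

Given $\theta_1,\dots,\theta_m\in[-\sqrt M,\sqrt M]$, let $P$ be supported on a coordinate axis and uniform on each of the following intervals:

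- $[10i,10i+1]$, with label 1 and mass $(\ell+\theta_i\sqrt\ell)/n$, for $1\le i\le m$;
- $[10i+3,10i+4]$, with label 0 and mass $4k/n$, for $1\le i\le m$;
- the reservoir $[-11,-10]$, with label 0 and the remaining mass, which is at least $1/2$.

In the Poisson scheme, the counts $W_i$ in the intervals of the first kind are independent with laws $Q_{\theta_i}=\mathrm{Poi}(\ell+\theta_i\sqrt\ell)$. These laws satisfy (5). Given the $W_i$, the law of the data does not depend on $\theta$.

Let $\gamma_i$ be the fraction of $[10i,10i+1]$ on which $g_n=0$. On $\mathcal E$ the reservoir holds at least $k$ points and is classified correctly. Hence, on $\mathcal E$,

$$L_n=L_n^0+\frac{\sqrt\ell}n\,T',\qquad T'=\sum_i\theta_i\gamma_i, \tag{17}$$

where $L_n^0$ is a function of the data alone.

If $[10i+3,10i+4]$ holds at least $k$ points, then $\gamma_i=\xi(W_i)$ with $\xi(w)=\mathbf 1(w\le\ell)$. This condition fails with probability at most $e^{-k}$, independently of $\theta$.

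We apply Proposition 4.2 with $F(\theta)=\theta Q_\theta(W\le\ell)$. Write $Q_\theta(W=w)=\sum_jq_j(w)\theta^j$. For $0\le\rho\le1$, let $U,V,V'$ be independent Poisson variables with means $\rho\ell$, $(1-\rho)\ell$ and $(1-\rho)\ell$. Then

$$\sum_j\rho^jj!\,q_j(w)q_j(w')=\Pr(U+V=w,\ U+V'=w'), \tag{18}$$

because both sides have generating function $\exp\{\ell(s-1)+\ell(s'-1)+\rho\ell(s-1)(s'-1)\}$. Taking $\rho=1$ and summing over $w,w'\le\ell$ gives $\sum_jj!F_{j+1}^2\le1$, as required.

To bound $\sigma$, put $a_j=\ell\,j!\,q_j(\ell)^2$. Since $\partial_\theta Q_\theta(W\le\ell)=-\sqrt\ell\,Q_\theta(W=\ell)$, we have $(j+2)!F_{j+2}^2\ge a_j$. For $\rho=1-1/u$ with $2\le u\le\ell$, identity (18) gives

$$\sum_j\rho^ja_j=\ell\sum_b\Pr(V=b)^2\Pr(U=\ell-b)\in[c\sqrt u,\,C\sqrt u]. \tag{19}$$

The upper bound uses the maxima of the two Poisson mass functions. The lower bound uses the terms with $|b-\ell/u|\le\sqrt{\ell/u}$.

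Since $1-1/u\le(1-1/(2u))^2$, the upper bound at $2u$ shows that the terms $j>C_1u$ contribute at most $Ce^{-C_1/2}\sqrt u$ to (19), provided $2u\le\ell$. Choose a large absolute constant $C_1$ and put $u=(M-2)/C_1$. This yields

$$\sigma^2\ge\sum_{j\le M-2}a_j\ge c\sqrt M.$$

For large $M$, the priors of Proposition 4.2 therefore satisfy

$$\Theta:=E_+T-E_-T\ge cM^{1/4}\sqrt m.$$

Under either prior, $\operatorname{Var}T\le m$ and $E|T'-T|\le\sqrt{mM}\,e^{3M-k}\le\sqrt m$. Thus $|T'-ET|\le110\sqrt m\le\Theta/4$ with probability at least $0.98$.

Let $\hat L_n$ be any estimator, and put $\hat T=n(\hat L_n-L_n^0)/\sqrt\ell$. The two laws of the data are at total variation distance at most $0.11$. Hence, under one of them, $|\hat T-ET|\ge\Theta/2$ with probability at least $0.44$. Under that law, with probability at least $0.4$, the event $\mathcal E$ occurs and

$$|\hat L_n-L_n|\ge\frac{\sqrt\ell\,\Theta}{4n}\ge c\Lambda^{1/4}n^{-1/2}.$$

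By (16), this has probability at least $c$ under i.i.d. sampling, averaged over the prior. It theref
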